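\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Til}{\mathcal{T}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\CZ}{\mathrm{CZ}}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Bi-parameter representation from a one-parameter identity]{Dyadic representation of bi-parameter singular integrals from a one-parameter identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martikainen's representation of bi-parameter singular integrals as averages of dyadic shifts. The theorem is obtained by substituting a one-parameter identity, in which no operator appears, into both arguments of a bounded bilinear form.
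\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a bi-parameter singular integral on $\R^n \times \R^m$ with H\"older exponent $\delta$. Our subject is the formula
\begin{displaymath}
\langle Tf, g\rangle = C_T \E_{w_n} \E_{w_m} \sum_{i, j \in \Z_+^2} 2^{-\max(i_1,i_2)\delta/2}2^{-\max(j_1,j_2)\delta/2} \langle S^{ij}_{\D_n\D_m}f, g \rangle
\end{displaymath}
of Martikainen \cite{Ma}, which expresses $T$ through bi-parameter shifts on two independent random dyadic grids. We give a short proof of it under the original assumptions. The proof yields $\delta$ in place of $\delta/2$, and it requires no a priori boundedness or continuity of $T$. Precise statements are in Section \ref{sec:def}.

The one-parameter formula is due to Hyt\"onen \cite{Hy}, who built on the random grids of Nazarov, Treil and Volberg \cite{NTV}. It was simplified by Hyt\"onen, P\'erez, Treil and Volberg \cite{HPTV} and reorganized by Grau de la Herr\'an and Hyt\"onen \cite{GH}, and its sense of convergence is studied in \cite{Hy2}. On product spaces the theory of $T1$ theorems begins with Journ\'e \cite{Jo}. The assumptions of \cite{Ma} descend from those of Pott and Villarroya \cite{PV}, and Grau de la Herr\'an \cite{Gr} compared them with Journ\'e's. Ou \cite{Ou} extended the formula to any number of parameters. There are also a wavelet representation by Di Plinio, Wick and Williams \cite{DWW} and a flag version by Foster, Li and Martikainen \cite{FLM}.

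The proof in \cite{Ma} sorts pairs of cubes into four classes in each parameter and then treats ten combinations of these. The closest work to ours, and the simplest earlier route that we know, is that of Airta, Martikainen and Vuorinen \cite{AMV}, which also covers multilinear operators and rougher kernels. There the method of \cite{GH} is carried out in both parameters. This produces modified shifts and modified partial paraproducts, and a further bi-parameter decomposition turns them into standard shifts.

Here nothing is decomposed in two parameters. We regard a pair of functions $f, g$ on $\R^d$ as a tensor $[f,g]$, and we measure tensors in an atomic norm which is read off from the assumptions. This gives a Banach space $X_d$, and the assumptions make $T$ a bounded bilinear form on $X_n \times X_m$. We then prove the identity
\begin{displaymath}
[f,g] = \E \sum_{(p,q)} \langle f, p\rangle \langle g, q\rangle \Theta_{pq}
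\end{displaymath}
in $X_d$, where $p$ and $q$ are Haar functions. Apart from the paraproduct terms and a symmetry, the tensors are given by the single formula
\begin{displaymath}
\Theta_{pq} = [p, \rho_P(q - \langle q \rangle_P)],
\end{displaymath}
where $P$ is the cube of $p$ and $\rho_P$ is a random cut-off with expectation $1$. One estimate shows that $\Theta_{pq}$ has the size of a shift coefficient. The coefficients of the bi-parameter shifts are then just the numbers $T(\Theta_{pq}, \Theta_{p'q'})$, and all of them are estimated at once by bilinearity. Good cubes, modified shifts and mixed geometric cases do not occur.

Several ingredients are borrowed. The telescoping over scales is that of Figiel \cite{Fi} and of Beylkin, Coifman and Rokhlin \cite{BCR}. Subtracting $\langle q \rangle_P$ is the usual way to extract a paraproduct, and in \cite{GH, AMV} the average is subtracted also for distant cubes. The cut-off $\rho_P$ is a variant of the $k$-goodness of \cite{GH} and of the probabilistic weights of \cite{HPTV}. The exponent $\delta$ agrees with the decay of the modified shifts in \cite{GH, AMV}. Freezing one parameter to get a Calder\'on--Zygmund kernel in the other is Journ\'e's point of view, and our $L^2$ estimates for shifts and paraproducts are the customary ones, as in \cite{Ma, PV}. What we contribute is the operator-free identity, with its closed formula for $\Theta_{pq}$, and the reduction of the bi-parameter theorem to it. The only results we quote are three classical one-parameter dyadic inequalities, stated in Section \ref{sec:def}.

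\section{Definitions, strategy and the main result}\label{sec:def}
All cubes are half-open and axis-parallel, and their side lengths $\ell(I)$ are powers of two. We use the $\ell^\infty$ norm on $\R^d$ and $\Z^d$. Pairings are bilinear, $\chi_I$ is the indicator of $I$, and $\langle f \rangle_I$ is the average of $f$ over $I$. A \emph{test function} is a bounded measurable function with compact support. It is \emph{$I$-adapted} if it vanishes outside $I$ and is bounded by $1$. A \emph{step function} is a finite linear combination of indicators of cubes or, on $\R^n \times \R^m$, of products of two cubes.

\subsection*{Structural assumptions}
We are given a bilinear form $\langle Tf, g\rangle$ on the span of the products $f_1 \otimes f_2$ of test functions on $\R^n$ and $\R^m$. The assumptions below are those of \cite{Ma}, in a compressed notation.

Fix $\delta > 0$. For a kernel $\kappa$ defined off the diagonal of $\R^d \times \R^d$, let $D\kappa$ stand for any of the numbers
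\begin{displaymath}
|x-y|^d \kappa(x,y), \qquad |x-y|^{d+\delta}\,\frac{\kappa(x,y) - \kappa(x',y)}{|x-x'|^{\delta}}, \qquad |x-y|^{d+\delta}\,\frac{\kappa(x,y) - \kappa(x,y')}{|y-y'|^{\delta}},
\end{displaymath}
where $x \ne y$ and $0 < |x-x'|, |y-y'| \le |x-y|/2$. Each $D$ is a linear functional of $\kappa$, and $\|\kappa\|_{\CZ} = \sup_D |D\kappa|$ is the usual Calder\'on--Zygmund constant.

Let $f = f_1 \otimes f_2$ and $g = g_1 \otimes g_2$. If $f_1, g_1$ are supported in disjoint cubes, and so are $f_2, g_2$, we assume that
\begin{equation}\label{eq:full}
\langle Tf, g\rangle = \iint \Ker(x,y) f(y) g(x)\,dx\,dy, \qquad \sup_{D_1, D_2} |D_1 D_2 \Ker| \le C.
\end{equation}
Here the kernel $\Ker$ is fixed, $D_1$ acts in $(x_1,y_1)$ and $D_2$ acts in $(x_2,y_2)$. The nine kinds of products $D_1D_2$ give exactly the size condition, the four H\"older conditions and the four mixed conditions of \cite{Ma}. As there, disjoint cubes are allowed to be adjacent.

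If only $f_1, g_1$ are known to be supported in disjoint cubes, we assume that
\begin{equation}\label{eq:partial}
\langle Tf, g\rangle = \iint \Ker_{f_2,g_2}(x_1,y_1) f_1(y_1) g_1(x_1)\,dx_1\,dy_1, \qquad \|\Ker_{f_2,g_2}\|_{\CZ} \le C|V|,
\end{equation}
whenever $(f_2,g_2)$ is one of $(\chi_V,\chi_V)$, $(\chi_V,b)$, $(b,\chi_V)$, where $V \subset \R^m$ is a cube and $b$ is $V$-adapted with zero mean. The same is assumed with the two parameters interchanged.

\subsection*{Boundedness and cancellation assumptions}
For all cubes $K \subset \R^n$ and $V \subset \R^m$ we assume that
\begin{equation}\label{eq:diag}
|\langle T(\chi_K \otimes \chi_V), \chi_K \otimes \chi_V\rangle| \le C|K||V|,
\end{equation}
and that this remains true if any one of the four indicators is replaced by a function with zero mean adapted to the same cube. These are the weak boundedness property and the diagonal BMO conditions.

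For test functions $a$ on $\R^n$ and $b$ on $\R^m$ with zero mean, put
\begin{align*}
\langle T1, a \otimes b\rangle &= \langle T(1 \otimes 1), a \otimes b\rangle, &
\langle T^*1, a \otimes b\rangle &= \langle T(a \otimes b), 1 \otimes 1\rangle, \\
\langle T_1(1), a \otimes b\rangle &= \langle T(a \otimes 1), 1 \otimes b\rangle, &
\langle T_1^*(1), a \otimes b\rangle &= \langle T(1 \otimes b), a \otimes 1\rangle.
\end{align*}
On the right, $1$ is replaced by the indicator of $B_R = [-R,R)^d$, with $d = n$ or $m$, and $R \to \infty$. The limits exist by the kernel assumptions, as the proof of Proposition \ref{prop:atoms} shows. We assume that these four functionals lie in the product BMO space, which is recalled below.

\subsection*{Random dyadic grids}
Let $w = (w^k)_{k \in \Z}$ be independent and uniformly distributed in $\{0,1\}^d$. The random grid $\D$ consists of the cubes
\begin{displaymath}
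I + w = I + \sum_{k:\, 2^{-k} < \ell(I)} 2^{-k} w^k,
\end{displaymath}
where $I$ is a standard dyadic cube. Every cube belongs to some such grid. We use independent grids $\D_n$ and $\D_m$ on $\R^n$ and $\R^m$, with parameters $w_n$ and $w_m$. For $I, J \in \D$, we let $I^{(k)}$ be the ancestor of $I$ with side length $2^k\ell(I)$, and $I \vee J$ the smallest cube of $\D$ containing $I$ and $J$, if there is one. The operator $E_k$ averages over the cubes of $\D$ with side length $2^{-k}$.

\subsection*{Haar functions}
Each $P \in \D$ carries $2^d$ Haar functions of the usual tensor product form. They are supported on $P$, are constant on its children and have modulus $|P|^{-1/2}$ on $P$. One of them is $h_P^0 = |P|^{-1/2}\chi_P$. The others have zero mean and are called cancellative. The cancellative ones form an orthonormal basis of $L^2(\R^d)$, and those with $\ell(P) = 2^{-k}$ span the range of $E_{k+1} - E_k$. We denote Haar functions by $p, q, p', q'$ and their cubes by $P, Q, P', Q'$. For $f$ on $\R^n \times \R^m$, the pairing in the first or second variable alone is written $\langle f, p\rangle_1$ or $\langle f, p'\rangle_2$.

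We use the following facts, for which see \cite{Pe}. All cubes in them belong to $\D$.
\begin{itemize}
\item The maximal function $Mf = \sup_I \chi_I \langle |f| \rangle_I$ is bounded on $L^2$.
\item (John--Nirenberg.) If $\int_I |b - \langle b \rangle_I| \le |I|$ for all $I \subset I_0$, then $\int_{I_0} |b - \langle b \rangle_{I_0}|^2 \le C_d |I_0|$.
\item (Carleson.) If $c_I \ge 0$ and $\sum_{I \subset I_0} c_I \le |I_0|$ for all $I_0$, then $\sum_I c_I |\langle g \rangle_I|^2 \le C_d\|g\|_2^2$.
\end{itemize}

\subsection*{Product BMO}
With $p$ and $p'$ running through the cancellative Haar functions of $\D_n$ and $\D_m$, define
\begin{displaymath}
S_{\D_n\D_m}\varphi = \Big( \sum_{p,p'} |\langle \varphi, p \otimes p'\rangle|^2 \frac{\chi_{P \times P'}}{|P||P'|} \Big)^{1/2}.
\end{displaymath}
As in \cite{Ma}, membership in product BMO means a uniform bound in the duals of the dyadic Hardy spaces normed by $\|S_{\D_n\D_m}\varphi\|_1$. Thus our assumption is that
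\begin{equation}\label{eq:bmo}
|\langle \beta, \varphi\rangle| \le C \|S_{\D_n\D_m}\varphi\|_1, \qquad \beta \in \{T1, T^*1, T_1(1), T_1^*(1)\},
\end{equation}
for all grids and all finite sums $\varphi$ of products $a \otimes b$ of test functions with zero mean.

\subsection*{Bi-parameter shifts}
Let $i = (i_1,i_2)$ and $j = (j_1,j_2)$ belong to $\Z_+^2 = \{0,1,\ldots\}^2$. Note that $|i| = \max(i_1,i_2)$. A shift of type $(i,j)$ is an operator
\begin{displaymath}
S^{ij}_{\D_n\D_m} = \sum_{K \in \D_n} \sum_{V \in \D_m} A_{KV}, \qquad A_{KV}f = \sum_{p,q} \sum_{p',q'} a_{pqKp'q'V} \langle f, p \otimes p'\rangle\, q \otimes q'.
\end{displaymath}
The inner sums are over the Haar functions with $P^{(i_1)} = Q^{(i_2)} = K$ and $(P')^{(j_1)} = (Q')^{(j_2)} = V$. We require that
\begin{equation}\label{eq:norm}
|a_{pqKp'q'V}| \le \frac{|P|^{1/2}|Q|^{1/2}}{|K|} \frac{|P'|^{1/2}|Q'|^{1/2}}{|V|},
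\end{equation}
and that every subshift $\sum_{K \in \mathcal{A}} \sum_{V \in \mathcal{B}} A_{KV}$, where $\mathcal{A} \subset \D_n$ and $\mathcal{B} \subset \D_m$, has norm at most $1$ on $L^2$. A shift is cancellative if only cancellative Haar functions occur in it.

\subsection*{Strategy and formulation of the main theorem}
Let $[u,v]$ denote an elementary tensor in the algebraic tensor product of two copies of the test functions on $\R^d$. The symbol $\otimes$ is reserved for the two parameters. The formula
\begin{equation}\label{eq:form}
T([f_1,g_1],[f_2,g_2]) = \langle T(f_1 \otimes f_2), g_1 \otimes g_2\rangle
\end{equation}
defines a bilinear form whose first argument lives on $\R^n$ and whose second argument lives on $\R^m$. In Section \ref{sec:atoms} we find a norm in which this form is bounded. In Section \ref{sec:average} we expand $[f,g]$ in that norm, and in Section \ref{sec:shifts} we insert the expansion into \eqref{eq:form}. The last two sections check the $L^2$ bounds required of a shift.

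We write $X \lesssim Y$ if $X$ is at most $Y$ times a constant depending only on the dimensions, on $\delta$ and on the constant $C$ in the assumptions.

\begin{thm}\label{thm:main}
Let $T$ satisfy the assumptions above. There are a constant $C_T \lesssim 1$ and shifts $S^{ij}_{\D_n\D_m}$ such that, for all step functions $f$ and $g$,
\begin{displaymath}
\langle Tf, g\rangle = C_T \E_{w_n}\E_{w_m} \sum_{i,j \in \Z_+^2} 2^{-(|i|+|j|)\delta} \langle S^{ij}_{\D_n\D_m}f, g\rangle.
\end{displaymath}
The shift $S^{ij}_{\D_n\D_m}$ is cancellative unless $i = (0,0)$ or $j = (0,0)$.
\end{thm}

Multiplying each shift by $2^{-(|i|+|j|)\delta/2} \le 1$ gives the theorem in the form stated in \cite{Ma}. Since the weights are summable and step functions are dense in $L^2$, we also get the following.

\begin{cor}
The form $T$ extends from step functions to a bounded operator on $L^2(\R^n \times \R^m)$, for which the representation holds with all $f, g \in L^2$.
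\end{cor}

\section{Atom/atom}\label{sec:atoms}
A cube $I \subset \R^d$ generates the tiling $\Til(I)$ by the cubes $J = I + \ell(I)z$, $z \in \Z^d$. For such $J$ put $r(I,J) = 1 + |z|$. Let $u$ be $I$-adapted and let $v$ be $J$-adapted. We call $[u,v]$
\begin{itemize}
\item a \emph{diagonal atom} if $J = I$ and one of $u, v$ equals $\chi_I$. Its cost is $|I|$.
\item a \emph{separated atom} if $J \ne I$. Its cost is $|I| r(I,J)^{-d-\delta}$ if one of $u, v$ has zero mean, and $|I| r(I,J)^{-d}$ otherwise.
\end{itemize}
On the span of the atoms define the seminorm
\begin{displaymath}
\|\Theta\| = \inf\Big\{ \sum_k |c_k| \operatorname{cost}(A_k) :\ \Theta = \sum_k c_k A_k \textup{ is a finite combination of atoms} \Big\}.
\end{displaymath}
Let $X_d$ be the Banach space obtained by dividing out the null vectors and completing. The construction is symmetric in the two entries of $[u,v]$.

Two estimates follow from the definition. First, for $u, v$ as above,
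\begin{equation}\label{eq:A}
\|[u,v]\| \le |I| r(I,J)^{-d} \quad \textup{if $u$ or $v$ is constant on its cube}.
\end{equation}
Second, let $a$ be $I$-adapted with zero mean, and let $v$ be a bounded function on $\R^d$ which is constant on each child of $I$. Then $[a,v] := \sum_{J \in \Til(I)} [a, v\chi_J]$ converges absolutely in $X_d$, and
\begin{equation}\label{eq:B}
\|[a,v]\| \lesssim |I| \sum_{J \in \Til(I)} r(I,J)^{-d-\delta} \sup_J |v| \lesssim |I| \|v\|_\infty.
\end{equation}
Indeed, the terms with $J \ne I$ are multiples of separated atoms. For $J = I$ we split both entries over the children of $I$ and use \eqref{eq:A}. By \eqref{eq:B} we have $[a,1] = \lim_{R \to \infty} [a, \chi_{B_R}]$, so $[a,1]$ is linear in $a$ and does not depend on $I$. We define $[v,a]$ in the same way.

\begin{prop}\label{prop:atoms}
The form \eqref{eq:form} extends to $X_n \times X_m$, and $|T(\Theta,\Theta')| \lesssim \|\Theta\|\|\Theta'\|$.
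\end{prop}
\begin{proof}
We must show that $|T(A,A')| \lesssim \operatorname{cost}(A)\operatorname{cost}(A')$ for atoms $A$ on $\R^n$ and $A'$ on $\R^m$. By subtracting an average, we may suppose that the other entry of a diagonal atom is either the indicator as well or has zero mean.

Every separated atom $[u,v]$ on $\R^d$ satisfies
\begin{equation}\label{eq:kernel}
\Big| \iint \kappa(x,y) u(y) v(x)\,dx\,dy \Big| \lesssim \|\kappa\|_{\CZ} \operatorname{cost}([u,v]).
\end{equation}
For adjacent cubes this follows from $\int_I\int_J |x-y|^{-d}\,dx\,dy \lesssim |I|$. Otherwise $|x-y|$ is comparable to $r(I,J)\ell(I)$ on $J \times I$, and the size bound gives $|I|r(I,J)^{-d}$. If, say, $u$ has zero mean, we first subtract $\kappa(x,c_I)$, where $c_I$ is the centre of $I$. As $|y - c_I| \le |x - c_I|/2$, the H\"older bound gains the factor $r(I,J)^{-\delta}$.

Suppose that $A$ is separated. We claim that $T(A,A')$ is the integral of $A$, as in \eqref{eq:kernel}, against a kernel with $\|\kappa\|_{\CZ} \lesssim \operatorname{cost}(A')$. For diagonal $A'$ this is \eqref{eq:partial}. For separated $A' = [u',v']$, \eqref{eq:full} gives the kernel
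\begin{displaymath}
\kappa(x_1,y_1) = \iint \Ker(x,y) u'(y_2) v'(x_2)\,dx_2\,dy_2.
\end{displaymath}
Since $\|D_1\Ker\|_{\CZ} \le C$ in the variables $(x_2,y_2)$, estimate \eqref{eq:kernel} on $\R^m$ gives $|D_1\kappa| \lesssim \operatorname{cost}(A')$, as claimed. Now \eqref{eq:kernel} on $\R^n$ bounds $T(A,A')$. The case of a separated $A'$ is symmetric.

Suppose that both atoms are diagonal, on cubes $K$ and $V$. If at most one of the four entries has zero mean, the bound is \eqref{eq:diag} or one of its variants. Otherwise we have, say, $A = [\chi_K,a]$ and $A' = [\chi_V,b]$, with $a$ and $b$ of zero mean. For large $R$,
\begin{displaymath}
[\chi_{B_R},a] = A + \sum_{J \in \Til(K) \setminus \{K\}} [\chi_{J \cap B_R}, a],
\end{displaymath}
where the sum consists of separated atoms of total cost $\lesssim |K|$. Expand $[\chi_{B_R},b]$ likewise and apply $T$. Every term except $T(A,A')$ involves a separated atom. By dominated convergence, the limit defining $\langle T1, a \otimes b\rangle$ exists and differs from $T(A,A')$ by $O(|K||V|)$. Finally, choose grids containing $K$ and $V$. Then $S_{\D_n\D_m}(a \otimes b)$ is supported on $K \times V$, and \eqref{eq:bmo} gives
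\begin{displaymath}
|\langle T1, a \otimes b\rangle| \lesssim |K \times V|^{1/2} \|a \otimes b\|_2 \le |K||V|.
\end{displaymath}
The other three placements of $a$ and $b$ use $T^*1$, $T_1(1)$ and $T_1^*(1)$ in the same way.
\end{proof}

The next lemma settles the questions of convergence and measurability.

\begin{lem}\label{lem:limit}
Let $f$ and $g$ be indicators of cubes in $\R^d$. In every grid, $[E_kf,E_kg]$ tends in $X_d$ to $[f,g]$ as $k \to \infty$ and to $0$ as $k \to -\infty$. Moreover, $t \mapsto [f(\cdot - t), g(\cdot - t)]$ is continuous from $\R^d$ to $X_d$.
\end{lem}
\begin{proof}
In this proof constants may depend on $f$ and $g$. Let $u, v$ be bounded by $1$ and supported in a fixed ball, and let $v$ be constant on the cubes of a tiling with small side length $\varepsilon$. Splitting both functions along the tiling shows that $[u,v]$ is in the span of the atoms. In particular, so is $[f,g]$. If $u$ is supported within distance $\varepsilon$ of the boundary of a fixed cube, it meets $O(\varepsilon^{1-d})$ tiles, and \eqref{eq:A} gives
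\begin{displaymath}
\|[u,v]\| = \|[v,u]\| \lesssim \varepsilon^{1-d} \sum_{|z| \lesssim 1/\varepsilon} \varepsilon^d (1+|z|)^{-d} \lesssim \varepsilon \log(1/\varepsilon).
\end{displaymath}
This applies to both terms on the right of
\begin{displaymath}
[f,g] - [\tilde f, \tilde g] = [f - \tilde f, \tilde g] + [f, g - \tilde g],
\end{displaymath}
with tilings fitted to $\tilde g$ and to $f$ respectively. We may take $\tilde f = E_kf$, $\tilde g = E_kg$ and $\varepsilon = 2^{-k}$, or let $\tilde f, \tilde g$ be the translates by $t$ with $|t| \le \varepsilon$. This proves the first limit and the continuity. As $k \to -\infty$, the functions $E_kf$ and $E_kg$ have size $O(2^{kd})$ and live on $O(1)$ cubes of measure $2^{-kd}$. Hence $\|[E_kf,E_kg]\| \lesssim 2^{kd}$ by \eqref{eq:A}.
\end{proof}

The random tensors below are limits of finite combinations of tensors $[\chi_{I+w},\chi_{J+w}]$, where $\ell(I) = \ell(J)$, with measurable coefficients. By the lemma they are strongly measurable, and we take their expectations as Bochner integrals in $X_d$.

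\section{The averaging formula}\label{sec:average}
In this section there is one random grid $\D$ on $\R^d$ and no operator.

\subsection*{The random cut-off}
Let $I \in \D$ and $J = I + \ell(I)z$ with $z \in \Z^d$, and let $k \ge 0$ be the least integer with $2^k \ge 2|z|$. The position of $I$ within $I^{(k)}$ is determined by the digits $w^l$ with $\ell(I) \le 2^{-l} < 2^k\ell(I)$, and it is uniformly distributed among the $2^{kd}$ possibilities. Therefore $J \subset I^{(k)}$ holds with probability
\begin{displaymath}
\pi(z) = \prod_{s=1}^d (1 - 2^{-k}|z_s|) \ge 2^{-d}.
\end{displaymath}
Define the function $\rho_I$ on $\R^d$ by letting its value on $J$ be
\begin{displaymath}
\rho_I|_J = \begin{cases} 1/\pi(z) & \textup{if } J \subset I^{(k)}, \\ 0 & \textup{otherwise.} \end{cases}
\end{displaymath}
This value has expectation $1$, and it is independent of the digits $w^l$ with $2^{-l} < \ell(I)$. Also $0 \le \rho_I \le 2^d$. If $\rho_I|_J \ne 0$, then $I \vee J$ exists and $\ell(I \vee J) \le 2^k \ell(I) \le 4r(I,J)\ell(I)$. Hence
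\begin{equation}\label{eq:rho}
\rho_I|_J \cdot r(I,J)^{-d-\delta} \lesssim \frac{|I|}{|I \vee J|} \Big( \frac{\ell(I)}{\ell(I \vee J)} \Big)^{\delta}.
\end{equation}

\subsection*{The tensors $\Theta_{pq}$}
We call a pair $(p,q)$ of Haar functions a \emph{cancellative pair} if both are cancellative and $P \vee Q$ exists. We call it a \emph{paraproduct pair} if $P = Q$ and exactly one of $p,q$ is cancellative. Sums over $(p,q)$ run over the pairs of these two kinds. The \emph{type} of a pair is the $i \in \Z_+^2$ for which $P^{(i_1)} = Q^{(i_2)} = P \vee Q$, so paraproduct pairs have type $(0,0)$. For a pair of type $i$ put
\begin{displaymath}
\sigma(P,Q) = 2^{-|i|\delta} \frac{|P|^{1/2}|Q|^{1/2}}{|P \vee Q|}.
\end{displaymath}
Let $x_p, y_q \ge 0$ be indexed by the cancellative Haar functions. By the Cauchy--Schwarz inequality, first inside each $K$ and then in $K$,
\begin{equation}\label{eq:CS}
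\begin{split}
\sum_{\substack{(p,q) \textup{ cancellative} \\ \textup{of type } i}} \sigma(P,Q) x_p y_q
&\lesssim 2^{-|i|\delta} \sum_{K \in \D} \Big( \sum_{P^{(i_1)} = K} x_p^2 \Big)^{1/2} \Big( \sum_{Q^{(i_2)} = K} y_q^2 \Big)^{1/2} \\
&\le 2^{-|i|\delta} \|x\|_{\ell^2} \|y\|_{\ell^2}.
\end{split}
\end{equation}
Now define
\begin{displaymath}
\Theta_{pq} = \begin{cases}
[p, \rho_P(q - \langle q \rangle_P)] & \textup{for a cancellative pair with } \ell(P) \le \ell(Q), \\
[\rho_Q(p - \langle p \rangle_Q), q] & \textup{for a cancellative pair with } \ell(P) > \ell(Q), \\
|P|^{-1/2}[p,1] & \textup{if } q = h_P^0, \\
|Q|^{-1/2}[1,q] & \textup{if } p = h_Q^0.
\end{cases}
\end{displaymath}

\begin{lem}\label{lem:size}
We have $\|\Theta_{pq}\| \lesssim \sigma(P,Q)$.
\end{lem}
\begin{proof}
For paraproduct pairs this is \eqref{eq:B}. By symmetry, it remains to consider a cancellative pair with $\ell(P) \le \ell(Q)$. Estimates \eqref{eq:B} and \eqref{eq:rho} give
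\begin{displaymath}
\|\Theta_{pq}\| \lesssim \frac{|P|^{1/2}}{|Q|^{1/2}} \sum_J \frac{|P|}{|P \vee J|} \Big( \frac{\ell(P)}{\ell(P \vee J)} \Big)^{\delta},
\end{displaymath}
where we sum over those $J \in \Til(P)$ on which $\rho_P(q - \langle q \rangle_P)$ is not identically zero.

If $P \cap Q = \emptyset$, each such $J$ lies in $Q$. There are at most $|Q|/|P|$ of them and they satisfy $P \vee J = P \vee Q$, so the right side is at most $\sigma(P,Q)$.

If $P \subset Q$, each such $J$ satisfies $P \vee J \supset Q$. This is trivial for $P = Q$, and otherwise $q - \langle q \rangle_P$ vanishes on the child of $Q$ that contains $P$. A given $K \supset Q$ equals $P \vee J$ for at most $|K|/|P|$ cubes $J$. So the sum is at most $\sum_{K \supset Q} (\ell(P)/\ell(K))^{\delta} \lesssim (\ell(P)/\ell(Q))^{\delta}$, as required.
\end{proof}

\begin{prop}\label{prop:identity}
For step functions $f$ and $g$ on $\R^d$ we have
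\begin{equation}\label{eq:identity}
[f,g] = \E \sum_{(p,q)} \langle f, p\rangle \langle g, q\rangle \Theta_{pq}
\end{equation}
in $X_d$. The sum of the norms of the terms is bounded uniformly in $w$.
\end{prop}
\begin{proof}
We may suppose that $f$ and $g$ are indicators of cubes. Sum the identity
\begin{displaymath}
[E_{k+1}f, E_{k+1}g] - [E_kf, E_kg] = [E_{k+1}f - E_kf, E_{k+1}g] + [E_kf, E_{k+1}g - E_kg]
\end{displaymath}
over $k$. By Lemma \ref{lem:limit},
\begin{equation}\label{eq:tele}
[f,g] = \sum_k \sum_{\ell(P) = 2^{-k}} \langle f, p\rangle [p, E_{k+1}g] + \sum_k \sum_{\ell(Q) = 2^{-k}} \langle g, q\rangle [E_kf, q],
\end{equation}
where $p$ and $q$ are cancellative. We work with the first series. Note that
\begin{equation}\label{eq:abs}
\sum_{\ell(P) = 2^{-k}} |\langle f, p\rangle| |P|^{1/2} \|E_{k+1}g\|_\infty \le C_{f,g} \min(2^{-k}, 2^{kd}).
\end{equation}
Indeed, for $k \ge 0$ only the $O(2^{k(d-1)})$ cubes that meet the boundary of the cube of $f$ contribute, each at most $|P|$. For $k < 0$ there are $O(1)$ terms, each of size $O(2^{kd})$. By \eqref{eq:B} and \eqref{eq:abs}, the series converges absolutely and uniformly in $w$. The same is true after the two changes that we make next, so we may take expectations term by term.

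Fix a standard cube $P_0$ with side length $2^{-k}$, let $P = P_0 + w$, and write
\begin{displaymath}
[p, E_{k+1}g] = \langle g \rangle_P [p,1] + [p,v], \qquad v = E_{k+1}g - \langle g \rangle_P.
\end{displaymath}
The first term is $\langle g, q\rangle \Theta_{pq}$ with $q = h_P^0$. In the second we insert the cut-off. For $J = P + \ell(P)z$ with $z$ fixed, the tensor $\langle f, p\rangle [p, v\chi_J]$ depends only on the digits $w^l$ with $2^{-l} < \ell(P)$. Since $\rho_P|_J$ is independent of these and has expectation $1$, summing over $z$ gives
\begin{displaymath}
\E \big( \langle f, p\rangle [p,v] \big) = \E \big( \langle f, p\rangle [p, \rho_P v] \big).
\end{displaymath}
As $\|E_lg\|_\infty \to 0$ when $l \to -\infty$, the expansion
\begin{displaymath}
v = \sum_{\substack{q \textup{ cancellative} \\ \ell(Q) \ge \ell(P)}} \langle g, q\rangle (q - \langle q \rangle_P)
\end{displaymath}
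converges uniformly. If $P \vee Q$ does not exist, then $\rho_P(q - \langle q \rangle_P) = \rho_P q = 0$. Therefore, by \eqref{eq:B},
\begin{displaymath}
[p, \rho_P v] = \sum_q \langle g, q\rangle \Theta_{pq},
\end{displaymath}
where the sum is over the $q$ for which $(p,q)$ is a cancellative pair with $\ell(Q) \ge \ell(P)$.

The second series in \eqref{eq:tele} is treated in the same way. As $E_kf$ contains only Haar functions with $\ell(P) > 2^{-k}$, it supplies the pairs with $p = h_Q^0$ and the cancellative pairs with $\ell(P) > \ell(Q)$. Thus every pair occurs exactly once. The sum of the norms is bounded by Lemma \ref{lem:size} and \eqref{eq:CS} for the cancellative pairs, and by \eqref{eq:abs} and its symmetric version for the paraproduct pairs.
\end{proof}

\section{The shifts}\label{sec:shifts}
We now prove Theorem \ref{thm:main}. By linearity we may take $f = f_1 \otimes f_2$ and $g = g_1 \otimes g_2$, where the factors are step functions. Insert \eqref{eq:identity} into both arguments of \eqref{eq:form}. By Proposition \ref{prop:atoms},
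\begin{equation}\label{eq:rep}
\langle Tf, g\rangle = \E_{w_n}\E_{w_m} \sum_{(p,q)} \sum_{(p',q')} T(\Theta_{pq},\Theta_{p'q'}) \langle f, p \otimes p'\rangle \langle g, q \otimes q'\rangle,
\end{equation}
with absolute convergence. By Lemma \ref{lem:size},
\begin{displaymath}
|T(\Theta_{pq},\Theta_{p'q'})| \lesssim \sigma(P,Q)\sigma(P',Q').
\end{displaymath}
Define $S^{ij}_{\D_n\D_m}$ by setting
\begin{displaymath}
a_{pqKp'q'V} = C_T^{-1} 2^{(|i|+|j|)\delta}\, T(\Theta_{pq},\Theta_{p'q'})
\end{displaymath}
if $(p,q)$ is a pair of type $i$ with $P \vee Q = K$ and $(p',q')$ is a pair of type $j$ with $P' \vee Q' = V$. All other coefficients are zero. Then \eqref{eq:rep} is the asserted formula, and \eqref{eq:norm} holds if $C_T$ is large enough. Non-cancellative Haar functions occur only in paraproduct pairs, and hence only if $i = (0,0)$ or $j = (0,0)$.

It remains to bound the subshifts. After enlarging $C_T$, they all have norm at most $1$ once we know that, for $f, g \in L^2$,
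\begin{equation}\label{eq:L2}
\sum_{\substack{(p,q) \textup{ of type } i \\ (p',q') \textup{ of type } j}} |T(\Theta_{pq},\Theta_{p'q'}) \langle f, p \otimes p'\rangle \langle g, q \otimes q'\rangle| \lesssim 2^{-(|i|+|j|)\delta} \|f\|_2 \|g\|_2.
\end{equation}
We split this sum according to whether or not at least one of the two pairs is cancellative.

\section{Cancellative/arbitrary}
This part follows from its one-parameter version.

\begin{lem}\label{lem:one}
For $\Lambda \in X_d^*$, $j \in \Z_+^2$ and $f, g \in L^2(\R^d)$ we have
\begin{displaymath}
\sum_{(p,q) \textup{ of type } j} |\Lambda(\Theta_{pq}) \langle f, p\rangle \langle g, q\rangle| \lesssim 2^{-|j|\delta} \|\Lambda\| \|f\|_2 \|g\|_2.
\end{displaymath}
\end{lem}
\begin{proof}
Let $\|\Lambda\| = 1$. Lemma \ref{lem:size} and \eqref{eq:CS} take care of the cancellative pairs. By symmetry it remains to bound $\sum_p |\Lambda([p,1]) \langle f, p\rangle \langle g \rangle_P|$, where $p$ is cancellative. By the Cauchy--Schwarz and Carleson inequalities, it suffices to show that
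\begin{equation}\label{eq:carl}
\sum_{P \subset I_0} |\Lambda([p,1])|^2 \lesssim |I_0|, \qquad I_0 \in \D.
\end{equation}
Let $b = \sum \Lambda([p,1])p$, summed over $P \subset I_0$ with $\ell(P) > 2^{-N}$. If $I \subset I_0$ is a cube of $\D$ with $\ell(I) > 2^{-N}$ and $\varphi$ is $I$-adapted, then
\begin{displaymath}
\Big| \int_I (b - \langle b \rangle_I)\varphi \Big| = |\Lambda([E_N\varphi - \langle \varphi \rangle_I \chi_I, 1])| \lesssim |I|
\end{displaymath}
by \eqref{eq:B}. On smaller cubes $b$ is constant. The John--Nirenberg inequality gives $\|b\|_2^2 \lesssim |I_0|$, and \eqref{eq:carl} follows as $N \to \infty$.
\end{proof}

Fix a cancellative pair $(p,q)$ in \eqref{eq:L2}. The functional $\Lambda = T(\Theta_{pq}, \cdot)$ on $X_m$ has norm $\lesssim \sigma(P,Q)$. By the lemma, the sum over all $(p',q')$ of type $j$ is
\begin{displaymath}
\lesssim 2^{-|j|\delta} \sigma(P,Q) \|\langle f, p\rangle_1\|_2 \|\langle g, q\rangle_1\|_2.
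\end{displaymath}
Since $\sum_p \|\langle f, p\rangle_1\|_2^2 = \|f\|_2^2$, and likewise for $g$, estimate \eqref{eq:CS} gives the required bound for the sum over the cancellative pairs $(p,q)$. The terms in which $(p',q')$ is cancellative are symmetric.

\section{Paraproduct/paraproduct}
Now $i = j = (0,0)$. In each parameter the non-cancellative Haar function is paired either with $f$ or with $g$, so four sums remain in \eqref{eq:L2}. Letting $p$ and $p'$ run through the cancellative Haar functions, two of them are
\begin{gather*}
\sum_{p,p'} |\langle T^*1, p \otimes p'\rangle|\, |\langle f, p \otimes p'\rangle \langle g \rangle_{P \times P'}|, \\
\sum_{p,p'} |\langle T_1(1), p \otimes p'\rangle|\, |\langle \langle f, p\rangle_1 \rangle_{P'} \langle \langle g, p'\rangle_2 \rangle_P|.
\end{gather*}
The other two are obtained by interchanging $f$ and $g$ and replacing $T^*1$ and $T_1(1)$ by $T1$ and $T_1^*(1)$. For any of these four functionals $\beta$ and any $c_{pp'} \ge 0$,
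\begin{displaymath}
\sum_{p,p'} |\langle \beta, p \otimes p'\rangle| c_{pp'} \lesssim \|s\|_1, \qquad s = \Big( \sum_{p,p'} c_{pp'}^2 \frac{\chi_{P \times P'}}{|P||P'|} \Big)^{1/2}.
\end{displaymath}
To see this, apply \eqref{eq:bmo} to finite sums $\sum \epsilon_{pp'} c_{pp'}\, p \otimes p'$ with suitable $|\epsilon_{pp'}| = 1$. For the first sum we have $s \le S_{\D_n\D_m}f \cdot M_1M_2g$, where $M_1$ and $M_2$ are the maximal functions in the two variables. For the second,
\begin{displaymath}
s \le \Big( \sum_p \frac{\chi_P}{|P|} \otimes (M\langle f, p\rangle_1)^2 \Big)^{1/2} \Big( \sum_{p'} (M\langle g, p'\rangle_2)^2 \otimes \frac{\chi_{P'}}{|P'|} \Big)^{1/2}.
\end{displaymath}
In both cases orthogonality and the maximal inequality bound the $L^2$ norms of the two factors by constant multiples of $\|f\|_2$ and $\|g\|_2$. Thus $\|s\|_1 \lesssim \|f\|_2\|g\|_2$. This proves \eqref{eq:L2} and completes the proof of Theorem \ref{thm:main}. \qed

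\begin{rem}
The non-cancellative parts of the shifts have the same explicit structure as in \cite{Ma}. The four sums of this section come from the full and mixed paraproducts with symbols $T1$, $T^*1$, $T_1(1)$ and $T_1^*(1)$. A cancellative pair $(p,q)$ combined with the paraproduct pairs of the other parameter gives a one-parameter paraproduct or its adjoint. By \eqref{eq:carl}, its symbol has dyadic BMO norm $\lesssim \sigma(P,Q)$.
\end{rem}

\end{document}
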